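\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bs}[1]{\mathbb{#1}}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\operatorname{\mathbf E}}
\newcommand{\subs}{\subseteq}
\newcommand{\dbcs}{{\sc DB-$k$-CS}}
\newcommand{\dbca}{{\sc DB-$k$-CA}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.91\linewidth}
\centering\underline{#1}\par\smallskip\raggedright
\emph{Input:} #2\par\emph{Output:} #3\end{minipage}}\end{center}}

\title{Approximation algorithms for degree-bounded\\
$k$-connected subgraphs and node-connectivity augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
{\sc Degree-Bounded $k$-Connected Subgraph} asks for a cheapest $k$-connected
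spanning subgraph in which each node $v$ has degree at most $b(v)$. For general
$k$, constant factors for both cost and degree were known only in undirected
graphs with $n=\Omega(k^3)$ nodes. Otherwise the best guarantee was cost ratio
$O(k)$ with degrees $2b(v)+O(k^{3/2})$. We obtain constant factors for all $n$
and $k$. The cost ratio is $16$ for directed graphs and $27$ for undirected
graphs, and the degrees are at most $2b(v)+5k\le7b(v)$.

We also consider raising the connectivity by one when the bounds apply only to
the added edges. Here we obtain a constant cost ratio with degrees
$O(\min\{b(v)+\log n,\ b(v)\log n/\log\log n\})$, independently of $k$. The
factor $\log n/\log\log n$ is optimal under a standard complexity assumption.
\end{abstract}

\section{Introduction}
Highly connected subgraphs of low degree have been studied for twenty years,
starting with Feder, Motwani, and Zhu~\cite{FMZ}. For edge-connectivity, constant
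factors for cost and degree were found soon afterwards~\cite{LNSS}. For
node-connectivity with arbitrary $k$, no constant factor was known even for the
maximum degree alone. We give constant factors for both objectives, in graphs
and in digraphs.

A graph on $n>k\ge1$ nodes is \textbf{$k$-connected} if deleting fewer than $k$
nodes never disconnects it. For digraphs, connected means strongly connected.
Input graphs are simple, costs are nonnegative, and degree bounds are nonnegative
integers. In a digraph each node has one bound on its outdegree and one on its
indegree. A statement about its degree and $b(v)$ then applies to each of the two.

\problem{{\sc Degree-Bounded $k$-Connected Subgraph} (\dbcs)}
{A graph $G=(V,E)$ with edge costs, degree bounds $b$, and an integer $k$.}
{A cheapest $k$-connected spanning subgraph with degree at most $b(v)$ at each $v$.}

Feasibility is NP-hard, so the bounds have to be relaxed. An algorithm has
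\textbf{ratio $(\alpha,\beta(b))$} if its solution costs at most $\alpha$ times
the optimum and has degree at most $\beta(b(v))$ at each $v$. Fukunaga, Nutov,
and Ravi~\cite{FNR} obtained ratio $(O(k),2b+O(k^{3/2}))$. For undirected graphs
with $n=\Omega(k^3)$ they obtained $(12,8b+O(k))$, and Ene and Vakilian~\cite{EV}
obtained $(15,34b+17)$.

\begin{theorem}\label{thm:kcs}
\dbcs{} admits LP-relative ratio $(16,\,2b+5k)$ for directed graphs and
$(27,\,2b+5k)$ for undirected graphs.
\end{theorem}

Feasible instances have $b(v)\ge k$, so every bound is exceeded by a factor of at
most $7$. In particular, the minimum possible maximum degree of a $k$-connected
spanning subgraph can be approximated within $7$. The previous ratio was
$O(\sqrt k)$.

An additive term of order $k$ is no longer harmless when a network already exists
and only the new edges are limited. A node may then have room for a single new
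edge while $k$ is huge.

\problem{{\sc Degree-Bounded $k$-Connectivity Augmentation} (\dbca)}
{A $k$-connected graph $G=(V,E)$ with $n\ge k+2$, a set $L$ of \textbf{links} with
costs, and degree bounds $b$.}
{A cheapest $J\subs L$ such that $G+J$ is $(k+1)$-connected and $J$ has degree at
most $b(v)$ at each $v$.}

\begin{theorem}\label{thm:aug}
For directed and undirected graphs, \dbca{} has a randomized algorithm with
expected polynomial running time and LP-relative ratio
\[
 \Bigl(O(1),\ O\bigl(\min\{\,b+\log n,\ b\log n/\log\log n\,\}\bigr)\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:hard}
Suppose NP does not have randomized algorithms with running time
$n^{O(\log\log n)}$. Then for some $\epsilon>0$, no randomized polynomial-time
algorithm for \dbca{} guarantees degrees at most $\epsilon\log n/\log\log n$ on
feasible instances with $b\equiv1$. This holds for directed and for undirected
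graphs, even with zero costs.
\end{theorem}

So the approximability of minimum-degree augmentation is
$\Theta(\log n/\log\log n)$. We know of no earlier degree guarantee for this
problem that is independent of $k$.

\subsection{Related work}
For spanning trees the bounds can be met within an additive one, without
costs~\cite{FR} and at optimal cost~\cite{SL}. Lau et al.~\cite{LNSS} obtained
ratio $(2,2b+3)$ for undirected edge-connectivity requirements. Bansal, Khandekar,
and Nagarajan~\cite{BKN} treated intersecting supermodular requirements in digraphs.

The algorithm of~\cite{FMZ} for node-connectivity ignores costs, loses a factor
$O(k\log n)$ in the degree, and runs in time $n^{O(k)}$. Khandekar, Kortsarz, and
Nutov~\cite{KKN} gave ratio $(4,6b+6)$ for $k=2$. Nutov~\cite{NutovDeg} gave a
polynomial algorithm for all $k$ with degrees $O(2^k)b$. The results
of~\cite{FNR,EV} for large $n$ adapt the method of Cheriyan and V\'egh~\cite{CV}.

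Without degree bounds, constant ratios were found only recently. Belgi and
Nutov~\cite{BN1} obtained $13/4$ and $17/3$ for directed and undirected
augmentation by one. They then obtained $12$ and $23$ for directed and undirected
$k$-connected subgraphs~\cite{BN2}. These theorems do not control degrees. Our
proof of Theorem~\ref{thm:kcs} turns any ratio $\rho$ without degree bounds into
ratio $(\rho+4,2b+5k)$. For undirected graphs with $n\ge k^3$ one can take
$\rho=6$~\cite{CV,FNR}, so the earlier bounds improve in that range too.

\subsection{Biset covering formulation}
We use the notation of~\cite{BN1}. A \textbf{biset} $\bs A=(A,A^+)$ consists of an
\textbf{inner part} $A$ and an \textbf{outer part} $A^+$ with $A\subs A^+\subs V$.
It has \textbf{boundary} $\partial\bs A=A^+\setminus A$ and \textbf{co-set}
$A^*=V\setminus A^+$, and is \textbf{proper} if $A,A^*\ne\emptyset$. Exchanging $A$
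and $A^*$ gives its \textbf{co-biset}. Inclusion, intersection and union act on
both parts. The intersection and the union of two bisets are their \textbf{corners}.

An edge from $A$ to $A^*$ \textbf{covers} $\bs A$. We write $\delta(\bs A)$ for the
purchasable edges that cover $\bs A$, and $x(T)=\sum_{e\in T}x_e$. A directed edge
covers at least as many of two bisets as of their two corners. We refer to this as
\textbf{submodularity}.

Call a proper biset \textbf{short} if its boundary has fewer than $k$ nodes. A
graph is $k$-connected exactly when it covers all short bisets. The LP for \dbcs{}
minimizes $c^\top x$ over $x\in[0,1]^E$ subject to the degree bounds and
\begin{equation}\label{eq:lp}
 x(\delta(\bs A))\ge k-|\partial\bs A|\qquad\text{for all proper }\bs A.
\end{equation}
For \dbca{}, let $\FF$ be the family of proper bisets with $|\partial\bs A|=k$ that
$E$ does not cover. A link set makes $G$ $(k+1)$-connected exactly when it covers
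$\FF$. The LP asks for a cheapest $x\in[0,1]^L$ that obeys the degree bounds and is
a \textbf{fractional cover}, meaning $x(\delta(\bs A))\ge1$ for all $\bs A\in\FF$.
These formulations are due to Frank and Jord\'an~\cite{FJ}. In both problems
$\tau$ denotes the LP value, and we assume that the LP is feasible.

A family of proper bisets is \textbf{intersecting} if it contains both corners of
any two members whose inner parts meet. It is \textbf{co-intersecting} if its
co-bisets form an intersecting family. Its inclusion-minimal members are its
\textbf{cores}. The \textbf{residual family} $\RR^J$ consists of the members of
$\RR$ that $J$ does not cover. A \textbf{star} is the set of all links with a given
tail, or of all links with a given head.

\paragraph*{Ideas and techniques.}
For Theorem~\ref{thm:kcs}, a rooted solution of low degree leaves only $O(k)$ node
pairs to be connected. This reduction is well known~\cite{KR,KN,NutovDeg,FNR}.
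Earlier algorithms paid for each pair separately, and a node occurring in many
pairs received many edges. We reverse the order of the choices. We first compute a
cheap solution $K$ with uncontrolled degrees, and then attach the root to nodes of
degree exactly $k$ in $K$. All pairs are connected inside $K$. This pays for $K$
once and protects the ends of the paths.

For Theorem~\ref{thm:aug} we cannot afford $k$ path systems. We use the confinement
idea of Belgi and Nutov~\cite{BN1}. After a preparation, the cores that can charge
a link own disjoint sets of $\Omega(n-k)$ nodes, and all these sets lie in one set
of fewer than $n-k$ nodes. Hence only a constant number of cores charge the link.
Since this count does not involve costs, it also bounds the fractional degree of
every node. The primal--dual preparation of~\cite{BN1} gives no control over
degrees, so we prepare with the areas of~\cite{BN2}.

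What remains is to round intersecting families with concentrated degrees. We use a
random walk in the style of Bansal~\cite{Bansal}. His framework needs the tight
constraints to leave a constant fraction of the dimensions free, which fails here.
We group the links into strands that have to move together. A constant fraction of
the strand dimensions is free, and a strand meets each star at most once.

\section{Completion inside a cheap solution (Theorem~\ref{thm:kcs})}
We use three known results. The first is~\cite[Theorem~1]{BN2}: one can compute in
polynomial time a $k$-connected spanning subgraph whose cost is at most $12$
(directed) or $23$ (undirected) times the value of~\eqref{eq:lp} without degree
bounds. That value is at most $\tau$.

The second concerns digraphs that are \textbf{$k$-outconnected} from a root $s$,
that is, have $k$ internally disjoint paths from $s$ to every other node. Suppose
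$x$ obeys given outdegree bounds and satisfies~\eqref{eq:lp} for the bisets with
$s\in A$. Then one can compute a $k$-outconnected spanning subgraph of cost at most
$2c^\top x$ with outdegrees at most $2b(v)+2k-1$~\cite[Theorem~1, $\alpha=2$]{FNR}.

The third is Mader's cycle theorem~\cite{Mader72,Mader85}. An edge of a
$k$-connected graph is \textbf{critical} if its deletion destroys $k$-connectivity.
In an undirected graph, a cycle of critical edges contains a node of degree $k$.
For a digraph, view the edges as a bipartite graph between tails and heads. A cycle
of critical edges in this bipartite graph contains a tail of outdegree $k$ or a
head of indegree $k$.

\begin{lemma}[Rooted preparation]\label{lem:root}
In a directed instance, let $R\subs V$ have $k$ nodes. One can compute $H\subs E$
of cost at most $2\tau$, with outdegrees at most $2b(v)+2k-1$ and indegrees $k-1$
or $k$, such that every short biset not covered by $H$ has $A^*\cap R\ne\emptyset$.
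\end{lemma}
\begin{proof}
Add a root $s$ without a degree bound and free edges from $s$ to $R$. Extend an
optimal LP solution by ones on these edges. A proper biset with $s\in A$ and
$A\ne\{s\}$ satisfies~\eqref{eq:lp}, since it stays proper without $s$. If
$A=\{s\}$, then $|R\cap A^*|\ge k-|\partial\bs A|$ new edges cover it.

Apply the rooted algorithm and delete edges until the result is minimal. A minimal
$k$-outconnected digraph has indegree $k$ at every node other than
$s$~\cite{Frank}. Let $H$ be its edge set without the new edges. If $H$ misses a
short biset with $A^*\cap R=\emptyset$, then $\partial\bs A$ separates $s$ from
$A^*$, which is impossible.
\end{proof}

The next lemma is also due to Mader. We include its short derivation.

\begin{lemma}[Nodes of low degree]\label{lem:low}
A minimally $k$-connected graph has at least $k$ nodes of degree $k$. A minimally
$k$-connected digraph has at least $k$ nodes of outdegree $k$ and at least $k$
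nodes of indegree $k$.
\end{lemma}
\begin{proof}
In the undirected case the nodes of degree above $k$ induce a forest. If this
forest is nonempty, one of its nodes has at most one neighbour in it, and hence at
least $k$ neighbours of degree $k$.

In a digraph let $X$ and $Y$ be the sets of nodes with outdegree and indegree above
$k$, respectively. The total excess over $k$ is the same on both sides, so we may
assume that both sets are nonempty. At most $|X|+|Y|-1$ edges go from $X$ to $Y$.
Therefore
\[
 |X|\le\sum_{y\in Y}\bigl(\operatorname{indeg}(y)-k\bigr)
 \le|X|+|Y|-1+(n-|X|-k)|Y|,
\]
which gives $n-|X|\ge k$. By symmetry $n-|Y|\ge k$.
\end{proof}

\paragraph*{Algorithm 1 (directed graphs).}
\begin{enumerate}
\item Compute a minimally $k$-connected spanning subgraph $K$ of cost at most $12\tau$.
\item Choose a set $R^+$ of $k$ nodes of outdegree $k$ in $K$, and a set $R^-$ of
$k$ nodes of indegree $k$ in $K$.
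\item Apply Lemma~\ref{lem:root} with $R^-$, and apply it to the reversed digraph
with $R^+$. Let $H\subs E$ be the union of the two solutions.
\item Find an inclusion-minimal set $F$ of ordered pairs from $R^+$ to $R^-$, not
necessarily edges of $G$, such that $H+F$ is $k$-connected.
\item For each $uv\in F$ choose $k$ internally disjoint $uv$-paths in $K$. Return
$H\cup P$, where $P$ is the union of all these paths.
\end{enumerate}

\paragraph*{Proof of Theorem~\ref{thm:kcs} (directed graphs).}
A short biset missed by $H$ has a node of $R^+$ in its inner part and a node of
$R^-$ in its co-set. Hence $F$ exists. Such a biset is covered by some $uv\in F$.
One of the $k$ paths chosen for $uv$ avoids its boundary, and so contains an edge
covering it. Thus $H\cup P$ is $k$-connected. Its cost is at most
$c(H)+c(K)\le16\tau$.

All indegrees and outdegrees in $H$ are at least $k-1$. A cycle of $F$ in the
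tail--head graph would consist of critical edges of $H+F$, and all its tails and
heads would have degree at least $k+1$. So $F$ is a forest on $k$ tails and $k$
heads, and $|F|\le2k-1$.

A node of $R^+$ has outdegree at most $k$ in $P\subs K$. Any other node is the
source of no path, so it gets at most one outgoing edge for each pair in $F$. The
outdegree of $v$ in $H\cup P$ is therefore at most
\[
 (2b(v)+2k-1)+k+(2k-1)<2b(v)+5k.
\]
Indegrees are symmetric.\hfill$\square$

\paragraph*{Proof of Theorem~\ref{thm:kcs} (undirected graphs).}
Take a minimally $k$-connected $K$ of cost at most $23\tau$ and a set $R$ of $k$
nodes of degree $k$ in $K$. Apply Lemma~\ref{lem:root} once, to the bidirected
graph, whose LP value is at most $2\tau$. The underlying edge set $H$ costs at most
$4\tau$ and has degrees between $k-1$ and $2b(v)+3k-1$.

If $H$ misses a short biset, it also misses its co-biset, so both $A$ and $A^*$
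meet $R$. Run steps~4 and~5 with unordered pairs in $R$. Now $F$ is a forest on
$R$, so $P$ has degree at most $k$ on $R$ and at most $2(k-1)$ elsewhere. As before
$H\cup P$ is $k$-connected. It costs at most $27\tau$ and has degrees below
$2b(v)+5k$.\hfill$\square$

\section{The augmentation algorithm (Theorem~\ref{thm:aug})}
We work with digraphs and return to undirected graphs at the end of the proof. A
\textbf{task} is a pair $(\RR,\Lambda)$, where $\RR\subs\FF$ is intersecting or
co-intersecting and $\Lambda\subs L$ contains every link that covers a member of
$\RR$. The algorithm combines two lemmas. Section~\ref{sec:oracle} supplies the
oracles they need.

\begin{lemma}[Decomposition]\label{lem:tasks}
There is a polynomial-time procedure that issues tasks one after another and
receives a cover of each. Whichever covers it receives, their union covers $\FF$,
and each link belongs to the link sets of at most $28$ tasks.
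\end{lemma}

\begin{lemma}[Concentrated rounding]\label{lem:round}
Let $x$ be a fractional cover of an intersecting or co-intersecting family. In an
expected polynomial number of steps one can sample a cover $I$ such that
$\Pr[e\in I]\le2x_e$ for every link $e$, and
\begin{equation}\label{eq:mgf}
 \EE\bigl[(1+\theta/2)^{|I\cap\Sigma|/36}\bigr]\le\exp\bigl(\theta x(\Sigma)/36\bigr)
\end{equation}
for every star $\Sigma$ and every $0<\theta\le n$.
\end{lemma}

\paragraph*{Algorithm 2.}
Solve the LP once, obtaining $x$. Answer each task $(\RR_j,\Lambda_j)$ of
Lemma~\ref{lem:tasks} by applying Lemma~\ref{lem:round} to the restriction $x^j$ of
$x$ to $\Lambda_j$. Return the union $J$ of the covers $I_j$.

\paragraph*{Proof of Theorem~\ref{thm:aug}.}
The vector $x^j$ is a fractional cover of $\RR_j$, and $\sum_jx^j\le28x$ in every
run. Conditioning on the earlier tasks gives $\EE c(J)\le56\tau$.

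Fix a star $\Sigma$ with degree bound $b$. If $b=0$, no link of $\Sigma$ is chosen.
Otherwise, by~\eqref{eq:mgf}, the partial products of
\[
 \prod_j(1+\theta/2)^{|I_j\cap\Sigma|/36}\exp\bigl(-\theta x^j(\Sigma)/36\bigr)
\]
form a nonnegative supermartingale starting at one. By Markov's inequality, with
probability at least $1-1/(16n)$,
\[
 |J\cap\Sigma|\le\frac{28\theta b+36\ln(16n)}{\ln(1+\theta/2)}.
\]
The right side is $O(b+\log n)$ for $\theta=2$. It is $O(b\log n/\log\log n)$ for
$\theta=\sqrt{\ln n}$. Use the better value for each of the $2n$ stars.

Abort a run that takes more than eight times the bound on its expected number of
steps. With probability at least $1-\frac12-\frac18-\frac18=\frac14$, a run
finishes, costs at most $112\tau$, and meets all the degree estimates. These
conditions can be checked, so we repeat until they hold.

For undirected graphs, replace each edge and each link by its two orientations, and
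copy $x$ to both. The family $\FF$ does not change. Returning the underlying links
loses a factor of two in cost and in degree.\hfill$\square$

\subsection{Confinement of cores (Lemma~\ref{lem:tasks})}
Put $D=n-k-1\ge1$. We use the following standard uncrossing
property~\cite{FJ,NutovCross}. Let $\bs A,\bs B\in\FF^J$ with
$A\cap B\ne\emptyset$. Then
\begin{equation}\label{eq:uncross}
 A^*\cap B^*\ne\emptyset\ \text{ or }\ |A\cup B|\le D
 \quad\Longrightarrow\quad \bs A\cap\bs B,\ \bs A\cup\bs B\in\FF^J.
\end{equation}
Indeed, $E\cup J$ misses both corners, and their boundary sizes add up to $2k$. A
proper corner has boundary size at least $k$, and the intersection is proper. The
union is proper in the first case. In the second case an improper union would have
boundary size at least $n-D=k+1$, which is impossible.

For the preparation we need a result of~\cite{BN2}, stated here for target
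connectivity $k+1$. Let $H$ be a simple digraph on $V$ with all indegrees and
outdegrees at least $k+1$. A nonempty set $A$ is \textbf{deficient} if it has at
most $k$ out-neighbours outside $A$. There are two kinds of \textbf{areas} $(U,s)$,
where $U\subs V$.
\begin{enumerate}[(a)]
\item An \textbf{integral area} has $\min\{|U|,2s\}\le D$, and $U$ has no deficient
subset with size in $(s,2s]$. It represents the deficient subsets of $U$ of size at
most $s$. Its weight is $1$.
\item A \textbf{pivot area} has $|U|>D$ and $s>0$, and every deficient subset of $U$
of size at most $s$ is represented by an integral area. It represents the deficient
subsets of $U$ of size less than $D/10$. Its weight is $1+\lceil(|U|-D)/s\rceil$.
\end{enumerate}

\begin{lemma}[{Areas~\cite[Lemma~4]{BN2}}]\label{lem:areas}
One can compute in polynomial time a list of areas that represents every deficient
set of size less than $D/10$, such that the areas containing any one node have
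total weight at most $16$.
\end{lemma}

The tasks are issued in four phases. Let $\FF_i$ be the residual family at the start
of phase $i$. Call a member \textbf{small} if its inner part has fewer than $D/10$
nodes.

\emph{Phase 0: degrees.} A node $u$ of outdegree $k$ in $G$ determines one member of
$\FF$ with inner part $\{u\}$. These members have disjoint inner parts, so they form
an intersecting family. Issue it with $\Lambda=L$, and do the same for indegrees and
singleton co-sets. After these two tasks the graph $H$ of old and purchased edges
has all degrees at least $k+1$. Apply Lemma~\ref{lem:areas} to $H$. The inner part
of every member of $\FF_1$ is deficient. In the next two phases, each task of an
area $(U,s)$ uses the links with tail in $U$.

\emph{Phase 1: integral areas.} For each integral area issue
$\{\bs A\in\FF_1:A\subs U,\ |A|\le s\}$. If two of these inner parts meet, their
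union has at most $\min\{|U|,2s\}\le D$ nodes. Both corners lie in $\FF_1$
by~\eqref{eq:uncross}. The inner part of the union is deficient, so its size is at
most $s$. Hence the family is intersecting.

\emph{Phase 2: pivot areas.} Fix a pivot area. Every member of $\FF_2$ with
$A\subs U$ has $|A|>s$. Start with $U'=U$. While $|U'|>D$ and some small core
$\bs C$ of $\FF_2$ has $C\subs U'$, issue
$\{\bs A\in\FF_2:C\subs A\subs U\}$ and delete $C$ from $U'$. If $|U'|\le D$ at the
end, also issue $\{\bs A\in\FF_2:A\subs U'\}$. By~\eqref{eq:uncross}, the families
of the first kind are co-intersecting and the last one is intersecting. Each
deletion removes more than $s$ nodes, so the number of tasks is at most the weight
of the area.

Every small $\bs A\in\FF_2$ with $A\subs U$ lies in one of these families. Suppose
first that $A$ meets a deleted set $C$. Then $\bs A\cap\bs C\in\FF_2$
by~\eqref{eq:uncross}, and minimality of $\bs C$ gives $C\subs A$. Otherwise $A$ lies
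in the final set $U'$. As $\bs A$ contains a small core, the loop stopped because
$|U'|\le D$.

By Lemma~\ref{lem:areas}, phases 1 and 2 cover all small members and use each link
in at most $16$ tasks.

\emph{Phase 3: confinement.} This is the count of~\cite{BN1}, with the inner parts
of the cores as the disjoint sets. For a node $v$, let $X_v$ be the set of nodes
$u\ne v$ with $uv\notin E$. Since $v$ has at least $k$ in-neighbours, $|X_v|\le D$.
Every member of $\FF$ with $v\in A^*$ has $A\subs X_v$.

For each core $\bs C$ of $\FF_3$, issue the co-intersecting family
$\{\bs A\in\FF_3:C\subs A\}$ with the links $uv$ such that $C\subs X_v$. These
include all links covering a member of the family. Every member of $\FF_3$ contains
a core, so this phase completes the cover.

Fix a link $uv$. Two distinct cores with inner parts in $X_v$ have disjoint inner
parts, since otherwise~\eqref{eq:uncross} would put their intersection in $\FF_3$.
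Each of these inner parts has at least $D/10$ nodes, and $|X_v|\le D$. So $uv$
belongs to at most $10$ tasks of this phase. The total over all phases is
$2+16+10=28$.\hfill$\square$

\section{Rounding an intersecting family (Lemma~\ref{lem:round})}
Reversing the links and passing to co-bisets preserves the stars. We may therefore
assume that the family $\RR$ is intersecting. Let $M=|L|$.

We modify $x$ by a random walk. At any time let $I=\{e:x_e\ge1/2\}$, and call a link
\textbf{active} if $0<x_e<1/2$. Only active coordinates change. We maintain that $x$
is a fractional cover of $\RR^I$, and return $I$ when $\RR^I$ is empty. Until then
there is an active link.

A member $\bs A\in\RR^I$ is \textbf{tight} if $x(\delta(\bs A))=1$. Let $\chi_{\bs A}$
be the incidence vector of the active links covering it. If the inner parts of two
tight members meet, submodularity shows that both corners are tight members and
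\begin{equation}\label{eq:chi}
 \chi_{\bs A}+\chi_{\bs B}=\chi_{\bs A\cap\bs B}+\chi_{\bs A\cup\bs B}.
\end{equation}
As usual~\cite{Jain,FNR}, the span of the tight vectors has a basis $\LL$ of tight
members that is \textbf{laminar}: any two are comparable or have disjoint inner
parts. To construct it, take a tight $\bs A$ outside the span of the current laminar
family. While $\bs A$ violates laminarity with some $\bs B$ in that family, replace
$\bs A$ by a corner outside the span, which exists by~\eqref{eq:chi}. This removes
the violation with $\bs B$ and creates no new one. When no violation is left, add
$\bs A$ to the family.

\paragraph*{Claim 1. Strands.}
\emph{The active links can be partitioned into $m$ \textbf{strands}, each meeting
every star at most once, with the following property. The vectors that are constant
on each strand and orthogonal to all tight vectors form a space $Z$ of dimension
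greater than $m/3$.}

Order $\LL$ by inclusion and add a top element $\top$. This gives a rooted tree. The
members covered by an active link all contain its tail and form an upward path in
the tree. Represent the link by an arc from the lowest of them to the parent of the
highest. A link covering no member of $\LL$ becomes a loop at $\top$.

Let $\bs A\in\LL$ have children $\bs C_1,\dots,\bs C_j$. For any vector $y$ on the
active links,
\begin{equation}\label{eq:flow}
 y(\delta(\bs A))-\sum_{i=1}^jy(\delta(\bs C_i))
 =y(\text{arcs leaving }\bs A)-y(\text{arcs entering }\bs A).
\end{equation}
So $y$ is orthogonal to all tight vectors exactly when it satisfies flow
conservation at every member of $\LL$.

For $y=x$ the left side of~\eqref{eq:flow} is $1-j$. If $j\ne1$, at least three arcs
meet $\bs A$, since active values are below $1/2$. If $j=1$, linear independence
shows that some arc meets $\bs A$. The two sums on the right are then equal and
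positive, so some arc enters $\bs A$ and some arc leaves it. Thus every member meets
at least three arcs, except for members with one child, one entering arc and one
leaving arc. At each exceptional member, join its two arcs. The resulting directed
paths, including single arcs and loops, are the strands.

Let $\ell$ be the number of other members. Some arc meets $\top$, so $3\ell<2m$.
Conservation at the exceptional members says that $y$ is constant on strands. Hence
$\dim Z\ge m-\ell>m/3$.

Finally, let $e$ precede $f$ on a strand. Let the arc of $e$ end at $\bs B$, and let
$\bs C$ be the only child of $\bs B$. Then $e$ covers $\bs C$ but not $\bs B$, so its
tail is in $C$ and its head is in $B^+$. The lowest member covered by $f$ contains
$\bs B$. The head of $f$ is therefore outside $B^+$. Its tail is outside $C$, since
otherwise $f$ would cover $\bs C$. So $e$ and $f$ share neither tail nor head.
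\hfill$\square$

\paragraph*{Claim 2. Directions.}
\emph{Let $Z\subs\mathbb Q^m$ have dimension greater than $m/3$. One can compute in
polynomial time a list of at most $m$ vectors in $Z$, not all zero, such that a
uniformly random vector $y$ from the list satisfies}
\begin{equation}\label{eq:iso}
 \EE(a^\top y)^2\le6\sum_ia_i^2\,\EE y_i^2\qquad(a\in\mathbb R^m).
\end{equation}

Bansal and Garg~\cite{BG} obtain directions of this kind by semidefinite
programming. To stay with exact rational vectors we use a rescaling in the spirit of
Forster~\cite{Forster}.

Let the columns of an integer matrix $B$ be a basis of $Z$. Suppose some set $X$ of
rows has rank less than $|X|/3$. Pass to the subspace that vanishes on $X$ and
discard these coordinates. Its dimension exceeds $(m-|X|)/3$, so the hypothesis
persists. By Edmonds' matroid partition algorithm~\cite{Edmonds}, repeating this
leads in polynomial time to a matrix $B$ whose rows are covered by three row bases.

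Start with the identity matrix $W$, and let $\Pi$ be the orthogonal projection onto
the column space of $WB$. While some $\Pi_{ii}<1/6$, double $W_{ii}$ and update
$\Pi$. This multiplies $\det(B^\top W^2B)$ by $1+3\Pi_{ii}<3/2$. After $T$
doublings, one of the three bases has received at least $T/3$ of them. By the
Cauchy--Binet formula the determinant is then at least $4^{T/3}$. As
$4^{1/3}>3/2$, the loop stops after $O(1+\log\det(B^\top B))$ doublings.

Take the columns $y^1,y^2,\dots$ of $W^{-1}\Pi$. They lie in $Z$, and
$\sum_h(y^h_i)^2=\Pi_{ii}/W_{ii}^2$. Hence
\[
 \sum_h(a^\top y^h)^2=\|\Pi W^{-1}a\|^2\le\sum_i\frac{a_i^2}{W_{ii}^2}
 \le6\sum_ia_i^2\sum_h(y^h_i)^2.\tag*{$\square$}
\]

\paragraph*{The walk.}
Apply Claim~2 to the space of Claim~1, with one coordinate for each strand. Scale
the whole list so that its largest absolute entry is one. Put $t_0=1/(2nM)$. Let $t$
be the largest number in $(0,t_0]$ such that, for every listed $y$, both $x+ty$ and
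$x-ty$ are fractional covers of $\RR^I$ with active coordinates in $[0,1/2]$. Such a
$t$ exists because $y$ preserves all tight constraints. Choose $y$ from the list and
a sign, uniformly and independently, and move to $x\pm ty$. Note that $t$ is fixed
before $y$ is chosen.

\paragraph*{Claim 3. A supermartingale for each star.}
\emph{For a star $\Sigma$ and $0<\theta\le n$, a step does not increase the
expectation of}
\[
 \Phi(x)=\prod_{e\in\Sigma}(1+\theta x_e)^{1/36}.
\]

For active $e\in\Sigma$ put $u_e=\theta ty_e/(1+\theta x_e)$. Then
$\sum_e|u_e|\le1/2$. Write $X=\sum_eu_e/36$ and $Q=\sum_eu_e^2/108$. Since
$\ln(1+u)\le u-u^2/3$ for $|u|\le1/2$, we have
$\Phi(x\pm ty)/\Phi(x)\le\exp(\pm X-Q)$. The average over the sign is at most
\[
 e^{-Q}\cosh X\le(1-Q/2)(1+X^2)\le1+X^2-Q/2.
\]
The active links of $\Sigma$ lie in distinct strands. We may thus
apply~\eqref{eq:iso} with coefficient $\theta t/(1+\theta x_e)$ on the strand of
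each such link $e$, and zero on the other strands. This gives
\[
 \EE X^2\le\frac6{36^2}\,\EE\sum_eu_e^2=\EE Q/2.\tag*{$\square$}
\]

\paragraph*{Claim 4. Termination.}
\emph{The expected number of steps is polynomial.}

No step decreases the expectation of $\|x\|^2$, and a step with $t=t_0$ increases it
by at least $t_0^2/M$. The total increase of $\|x\|^2$ is at most $M$. So the
expected number of steps with $t=t_0$ is at most $M^2/t_0^2$.

If $t<t_0$, then with probability at least $1/(2M)$ we choose a vector and sign that
determined $t$. In that case a link becomes inactive, or a member outside the span
of $\LL$ becomes tight. While the active set is unchanged, tight members stay tight.
Hence this happens at most $M(M+1)$ times, and the expected number of steps with
$t<t_0$ is at most $2M^2(M+1)$.\hfill$\square$

\paragraph*{Proof of Lemma~\ref{lem:round}.}
The returned set $I$ covers $\RR$. Let $x$ be the initial vector and $x'$ the final
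one. Each coordinate is a bounded martingale, and $x'_e\ge1/2$ on $I$. So
$\Pr[e\in I]\le2x_e$. By Claim~3 and optional stopping,
\[
 \EE\bigl[(1+\theta/2)^{|I\cap\Sigma|/36}\bigr]\le\EE\Phi(x')\le\Phi(x)
 \le\exp\bigl(\theta x(\Sigma)/36\bigr).\tag*{$\square$}
\]

\section{A matching lower bound (Theorem~\ref{thm:hard})}
In directed congestion minimization we must connect given pairs $(s_i,t_i)$ by paths
in a digraph with $N$ nodes. The \textbf{congestion} is the largest number of paths
through one arc. Chuzhoy, Guruswami, Khanna, and Talwar~\cite{CGKT} proved the
following under the assumption of Theorem~\ref{thm:hard}. For some $\epsilon'>0$,
congestion $\epsilon'\log N/\log\log N$ cannot be achieved in randomized polynomial
time, even when arc-disjoint paths exist. We may assume that there are no loops and
that $s_i\ne t_i$.

\paragraph*{Construction.}
Let $Y$ be the set of arcs, and let $Y_z$ be the set of arcs entering $z$. For each
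pair $i$ create disjoint node sets $X_{i,z}$ with
\[
 |X_{i,s_i}|=1,\qquad X_{i,t_i}=\emptyset,\qquad
 |X_{i,z}|=|Y_z|\quad(z\ne s_i,t_i).
\]
Let $X_i=\bigcup_zX_{i,z}$ and $X=\bigcup_iX_i$. Create also a set $P_i$ of
$|X|+|Y_{s_i}|$ nodes for each $i$. Obtain $G$ from the complete digraph on
$X\cup Y\cup\bigcup_iP_i$ by deleting all edges from $X_{i,z}$ to $P_i$, and from
$X_{i,z}$ to $Y_{z'}$ for $z'\notin\{z,s_i\}$. Put $d=|X|+|Y|+1$ and $k=n-d$.

For each $i$ and each arc $a=(z,z')$ with $X_{i,z}\ne\emptyset$ and $z'\ne s_i$,
allow a link from a fixed node of $X_{i,z}$ to $a\in Y$. Call it the $i$-th copy of
$a$. All costs are zero and $b\equiv1$.

\paragraph*{The family $\FF$.}
A proper biset missed by $G$ has $A\subs X$. If $A$ meets two of the sets $X_i$,
then $A^*\subs Y$ and $|A|+|A^*|<d$. If $A\subs X_i$, then
$A^*\subs P_i\cup(Y\setminus Y_{s_i})$. Moreover, for no $z$ can $A$ meet $X_{i,z}$
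while $A^*$ meets $Y_z$. Hence
\[
 |A|+|A^*|\le1+|P_i|+|Y|-|Y_{s_i}|=d.
\]
Equality holds exactly for the pairs
\[
 A=\bigcup_{z\in S}X_{i,z},\qquad A^*=P_i\cup\bigcup_{z\notin S}Y_z
 \qquad(s_i\in S,\ t_i\notin S).
\]
So $G$ is $k$-connected, and these pairs describe $\FF$. The links covering such a
biset are exactly the $i$-th copies of arcs leaving $S$.

\paragraph*{Proof of Theorem~\ref{thm:hard}.}
A link set covers $\FF$ exactly when, for each $i$, the arcs whose $i$-th copies it
contains include an $s_it_i$-path. Every arc of a simple $s_it_i$-path has an $i$-th
copy. Arc-disjoint simple paths therefore give a solution with all degrees at most
one. Conversely, a solution with degrees at most $\Delta$ gives paths of congestion
at most $\Delta$. The size of $G$ is polynomial in that of the routing instance.

For undirected graphs, delete the same pairs from the complete graph. All deleted
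edges have exactly one end in $X$. The family $\FF$ then consists of the bisets above
and their co-bisets, and the argument is unchanged.\hfill$\square$

\section{Oracle implementation}\label{sec:oracle}
Both LPs are separated by minimum cuts in the usual node-split network. We describe
the version needed for the tasks.

Replace each node $v$ by $v'$ and $v''$, with an arc $v'v''$ of capacity $\Omega$
and an arc $v''v'$ of infinite capacity. An edge or purchased link $uv$ becomes an
arc $u''v'$ of infinite capacity. Any other link $uv$ becomes an arc $u''v'$ of
capacity $z_{uv}\ge0$, and we take $\Omega>z(L)+1$. The source side of a finite
$u''w'$-cut defines a biset with $u\in A$ and $w\in A^*$, where $A$ records the
nodes $v''$ and $A^+$ records the nodes $v'$. Its capacity is
$\Omega|\partial\bs A|+z(\delta(\bs A))$. A condition $C\subs A\subs U$ is imposed
by tying copies $v''$ to the source or the sink.

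Trying all $u,w$, we can thus minimize $z(\delta(\bs A))$ over the residual members
with $C\subs A\subs U$. With $z=0$ we also find the least such member for given
$u,w$. The cores are the minimal ones among these least members, so there are at
most $n^2$ of them.

Only the tasks of phase~1 have a size condition. Such a family is intersecting, so
its maximal inner parts are disjoint. Two nodes, possibly equal, lie in one of them
exactly when, for some $w$, the least member of $\FF_1$ with both nodes in
$A\subs U$ and with $w\in A^*$ exists and has size at most $s$. This identifies the
maximal inner parts. The task consists of the members of $\FF_1$ whose inner part
lies in one of them, so the size condition disappears.

The step length $t$ is found by parametric minimum cut. The same computation finds
a tight member outside the span of a given laminar family: take a basis of the
orthogonal complement of that span, and test whether some basis vector or its
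negative is blocked at length zero. The directions in Claim~2 depend only on the
arcs built in Claim~1, and not on the values of $x$. Each step therefore adds only
polynomially many bits to a common denominator of $x$.

\paragraph*{Open problems.}
Does Theorem~\ref{thm:aug} remain true, with a constant cost ratio, when the
connectivity has to be raised by an arbitrary amount? Can $\log n$ in its degree
bound be replaced by $\log k$?

\end{document}
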